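\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathring{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On Shrinking Gradient Ricci Solitons With Constant Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cao conjectured that a complete shrinking gradient Ricci soliton with constant scalar curvature is a finite quotient of the product of an Einstein manifold and a Euclidean space. For solitons of bounded curvature we prove this in every dimension, apart from a spectral coincidence. A counterexample must have a limit at infinity which is a cylinder over an Einstein manifold, and the Lichnerowicz Laplacian of that manifold must have a transverse traceless eigentensor with eigenvalue two or three times the Einstein constant.
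\end{abstract}

\section{Introduction}

A shrinking gradient Ricci soliton, or \emph{shrinker}, is a complete connected Riemannian manifold $(M^n,g)$ with a function $f$ satisfying
\[ \Ric+\nabla^2 f=\tfrac12 g .\]
It is \emph{rigid} if it is a finite quotient of $N^k\times\R^{n-k}$, where $N$ is compact with $\Ric=\frac12 g$ and $\R^{n-k}$ is the Gaussian soliton. The scalar curvature of a rigid shrinker is the constant $R=k/2$.

By the work of Perelman \cite{P} and its successors, all three-dimensional shrinkers are rigid. In higher dimensions, Petersen and Wylie \cite{PW} proved that a shrinker is rigid if $R$ is constant and the radial sectional curvatures are nonnegative. Cai \cite{C} showed that $R$ is constant, and hence that the shrinker is rigid, when the sectional curvature is bounded and nonnegative and $\nabla\Ric$ either decays exponentially or vanishes suitably along the minimum set of $f$. Munteanu and Wang \cite{MW} later proved that noncompact shrinkers with nonnegative sectional curvature split locally. H.-D. Cao conjectured that no sign condition is needed in the criterion of Petersen and Wylie: \emph{every shrinker with constant scalar curvature is rigid}.

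Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} showed that if $R$ is constant, then $k=2R$ is an integer and the minimum set of $f$ is a compact $k$-dimensional submanifold. Cheng and Zhou \cite{ChZ} proved the conjecture in dimension four. Dimension five is due to Li, Ou, Qu and Wu \cite{LOQW} for bounded curvature, and in general to Hor\'acio \cite{H2}, who treats minimum sets of low dimension. The conjecture is also known for K\"ahler shrinkers \cite{H1,LOWZ}, when the minimum set is totally geodesic \cite{LLOQWZ}, and under other additional hypotheses \cite{LQW,WW}.

We study the conjecture in all dimensions and for all values of $R$, assuming that the curvature is bounded. On a compact Einstein manifold $N$ with $\Ric=\frac12g$, let $L=\Delta+2\Rc$, so that $1-L$ is the Lichnerowicz Laplacian. We call $N$ \emph{resonant} if it carries a nonzero symmetric $2$-tensor $h$ with
\[ \tr h=0,\qquad \dv h=0,\qquad\text{and}\qquad Lh=0\ \text{ or }\ Lh=-\tfrac12 h .\]
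A \emph{cylinder over $N$} is a complete manifold with universal cover $N\times\R^m$. A \emph{limit at infinity} of $M$ is a smooth pointed limit of $(M,g,p_\nu)$ with $p_\nu$ divergent.

\begin{thm}\label{main}
Let $(M^n,g,f)$ be a shrinker with bounded curvature and constant scalar curvature. Then $M$ is rigid, unless one of its limits at infinity is a cylinder over a resonant Einstein manifold.
\end{thm}

No sign is imposed on the curvature. We do not assume that $M$ is asymptotic to cylinders, or that the Einstein factors are stable. For transverse traceless $h$ one has
\[ -\int\la Lh,h\ra\ge\int\big(|h|^2-4\la \Rc h,h\ra\big) \]
(see \cite[Chapter 12]{B}). So $N$ is not resonant if $\Rc<\frac18$ on traceless tensors, as is the case for all round spheres and for $\mathbb{CP}^q$ with $q\ge4$. In particular, a shrinker as in the theorem is rigid if it is asymptotic to $S^k\times\R^{n-k}$. It is also rigid whenever $R\le\frac32$, a case which overlaps with \cite{H2}.

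Theorem \ref{main} does not settle the conjecture in full. We cannot exclude resonant factors, and we do not treat unbounded curvature. In the next result the Einstein factors may be resonant. It is the analogue of Cai's first theorem for constant scalar curvature, with no sign condition and with exponential decay replaced by decay slightly faster than linear.

\begin{thm}\label{decay}
Let $(M^n,g,f)$ be a shrinker with bounded curvature and constant scalar curvature. If $|\nabla\Ric|=O(r^{-1-\varepsilon})$ for some $\varepsilon>0$, where $r$ is the distance from a point, then $M$ is rigid.
\end{thm}

Our last result, like Cai's second theorem, has its hypothesis on the minimum set of $f$. Here $S^k$ is the round sphere with $\Ric=\frac12g$.

\begin{thm}\label{focal}
For each $k\ge2$ there is $\varepsilon_k>0$ with the following property. Let $(M^n,g,f)$ be a shrinker with bounded curvature and $R\equiv k/2$, and let $F$ be the minimum set of $f$. Then $\vol F\le\vol S^k$. If $\vol F\ge(1-\varepsilon_k)\vol S^k$, then $M$ is isometric to $S^k\times\R^{n-k}$.
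\end{thm}

The proofs rest on the following observation. If $P$ is an orthogonal projection of rank $k$, then constancy of $R$ gives
\[ \tr\big((1-P)\Ric\big)=|\Ric-\tfrac12P|^2 .\]
The left side is linear in $\Ric$, and on average it can only decay like $r^{-2}$. So the deviation of $M$ from a cylinder must decay like $r^{-1}$, and only two kinds of perturbation of a cylinder decay at that rate. Sums of small Ricci eigenvalues were used on this problem in \cite{LOQW}. We also use a formula of Walczak \cite{W}, and the time-parallel projections in Kotschwar's work on backward uniqueness \cite{K1}. For unique continuation from a round cylindrical end, see \cite{KW}.

Section 2 contains the basic formulas. Theorem \ref{main} is proved in Section 3, and Theorems \ref{decay} and \ref{focal} in Section 4.

\section{Basic Formulas}

Our conventions are
\[ \Rm(Y,Y')=[\nabla_Y,\nabla_{Y'}]-\nabla_{[Y,Y']},\qquad R_{abcd}=\la\Rm(e_a,e_b)e_c,e_d\ra ,\]
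\[ \Ric_{bc}=R_{abca},\qquad (\Rc h)_{bc}=R_{abcd}h_{ad},\qquad L=\Delta+2\Rc .\]
Repeated indices are summed, and $*$ denotes a linear combination of contractions.

If $M$ is compact and $R$ is constant, then $f$ is constant. If $R=0$, then $M$ is Gaussian. So from now on $M$ is a noncompact shrinker with bounded curvature and $R\equiv k/2>0$. We put
\[ m=n-k,\qquad X=\nabla f,\qquad \Box=\Delta-\nabla_X .\]
We use the following known facts.
\begin{itemize}
\item The function $f$ is proper and grows quadratically \cite{CZ}.
\item All derivatives of $\Rm$ are bounded, and $M$ is noncollapsed \cite{N}. So pointed limits exist along subsequences.
\item Along any sequence diverging on an integral curve of $X$, the manifold $M$ subconverges to $\R\times M'$, where $M'$ is a shrinker (Naber \cite{N}).
\item If $\nabla\Ric=0$ on an open set, then $M$ is rigid. Indeed $g$ is real analytic \cite{K2}, so $\Ric$ is parallel, the radial curvatures vanish, and \cite{PW} applies.
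\end{itemize}

\begin{lem}\label{basic}
After a constant is added to $f$, the following hold.
\begin{enumerate}
\item[(1)] $|X|^2=f$, \ $\Delta f=m/2$, \ $\Ric(X)=0$, \ $\dv\Ric=0$, \ $|\Ric|^2=k/4$.
\item[(2)] $\nabla_aR_{abcd}=\la\Rm(X,e_b)e_c,e_d\ra=\nabla_d\Ric_{cb}-\nabla_c\Ric_{db}$.
\item[(3)] $\Box\Ric=\Ric-2\Rc\Ric$, and $\Box\Rm-\Rm$ is a linear combination of the tensors obtained from $R_{aebp}R_{cedp}$ by permuting $a,b,c,d$.
\item[(4)] $\Box\nabla_bT=\nabla_b\Box T+\frac12\nabla_bT+2\Rm(e_a,e_b)\nabla_aT$ for every tensor $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1)--(3) are the standard soliton identities \cite{Ha,PW} with $R$ constant. For (4), commute $\nabla_b$ with $\Delta$ and with $\nabla_X$. The undifferentiated terms cancel by (2).
\end{proof}

Let $P$ be a smooth orthogonal projection of rank $k$, defined on an open subset of $M$, with $PX=0$. Put
\[ Q=1-P,\quad Z=\Ric-\tfrac12P,\quad u=\la Q,\Ric\ra,\quad S=\nabla P,\quad v=\dv P .\]
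The indices $i,j,l,p$ refer to the image of $P$ and are called \emph{vertical}. Greek indices refer to the image of $Q$ and are called \emph{horizontal}. Each $S_a=\nabla_aP$ exchanges the two subspaces, and we write
\[ B_{ji\alpha}=\la S_je_i,e_\alpha\ra,\qquad \Gamma_{\beta i\alpha}=\la S_\beta e_i,e_\alpha\ra .\]
Let $B^\pm$ be the symmetric and skew parts of $B$ in $i,j$, and $\Gamma^\pm$ those of $\Gamma$ in $\alpha,\beta$. The Ricci identity reads
\begin{equation}\label{ricci}
\Omega_{ab}:=[\Rm(e_a,e_b),P]=\nabla_aS_b-\nabla_bS_a,\qquad \la\Omega_{ab}e_i,e_\alpha\ra=R_{abi\alpha}.
\end{equation}
By the curvature symmetries, every component of $\Rm$ with indices of both kinds is a linear combination of components of $\Omega$. Let $W$ be the purely horizontal part of $\Rm$. We have
\begin{equation}\label{RQ}
(\Rc Q)_{ib}=R_{\alpha ib\alpha},\qquad (\Rc Q)_{\beta\gamma}=R_{\alpha\beta\gamma\alpha}=Z_{\beta\gamma}+R_{i\beta i\gamma}.
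\end{equation}

\begin{lem}\label{proj}
Let $K=R_{\alpha ii\alpha}$ and $Y=(Q-P)v$. Then
\begin{enumerate}
\item[(1)] $u=|Z|^2$ and $\Box\Ric=\Rc Q-2\Rc Z$;
\item[(2)] $\Box u=\la Q,\Rc Q\ra-2\la\Rc Q,Z\ra-\la S,\nabla\Ric\ra-\dv\la S,Z\ra+\la\nabla_XP,Z\ra$;
\item[(3)] $\la Q,\Rc Q\ra=u-K$ and $K=\dv Y+|v|^2-B_{ji\alpha}B_{ij\alpha}-\Gamma_{\beta i\alpha}\Gamma_{\alpha i\beta}$;
\item[(4)] $\la Y,X\ra=-u$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|Z|^2=\frac k4-\la P,\Ric\ra+\frac k4=u$. Since $\Ric=\Rc g$, Lemma \ref{basic}(3) gives the rest of (1). For (2), differentiate $\nabla u=\la Q,\nabla\Ric\ra-\la S,Z\ra$ and use (1).

The first formula in (3) follows from \eqref{RQ}, and the second is Walczak's. To check it, note that the horizontal block of $\nabla_a\nabla_bP$ is $S_aS_b+S_bS_a$ and that its vertical block is $-(S_aS_b+S_bS_a)$. Hence \eqref{ricci} gives
\[ \nabla_\alpha v_\alpha-\nabla_iv_i=K+|v|^2+B_{ji\alpha}B_{ij\alpha}+\Gamma_{\beta i\alpha}\Gamma_{\alpha i\beta}.\]
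The left side equals $\dv Y+2|v|^2$.

Finally, $PX=0$ gives $\la Y,X\ra=\la v,X\ra=-\la P,\frac12g-\Ric\ra=-u$.
\end{proof}

From now on, except in the proof of Proposition \ref{finite}, $P$ is the spectral projection of $\Ric$ onto its $k$ largest eigenvalues. It is smooth on the region $\{|Z|\le\frac18\}$, where we work. The tensor $Z$ is now block diagonal, with vertical block $E$ and horizontal block $\rho$. The last two terms in Lemma \ref{proj}(2) vanish. Put
\[ \Xi=(Z,S,\Omega),\qquad w=\nabla_XP,\qquad \Theta=\min\{\tfrac1{10},\ |\Xi|+|W|^{1/2}\}.\]
We extend $\Theta$ continuously by $\frac1{10}$ to the rest of $M$. By the theorems of de Rham and Myers, $\Theta$ vanishes identically on a limit of $M$ exactly when that limit is a cylinder.

The letter $A$ will denote any tensor that is a smooth equivariant function of $\Rm$ and finitely many of its covariant derivatives. Examples are $P$, $\Xi$ and $W$. By Lemma \ref{basic}(3) and (4), this class is closed under $\nabla$ and $\nabla_X$, and its members are bounded.

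\begin{lem}\label{system}
We have
\begin{gather}
\Box\Xi=A*\Xi+A*\nabla\Xi,\label{sys}\\
\tfrac12\Box|W|^2\ge|W|^2-C|W|\,(|W|+|S|+|\Omega|)\,(|W|+|\Xi|+|\nabla\Xi|).\label{Weq}
\end{gather}
\end{lem}

\begin{proof}
By Lemma \ref{proj}(1) and \eqref{RQ}, $\Box\Ric=A*\Xi$. Since $P$ is a smooth function of $\Ric$,
\[ \Box P=A*\Box\Ric+A*\nabla\Ric*\nabla\Ric,\qquad \nabla\Ric=\tfrac12S+\nabla Z .\]
This gives the equation for $Z$. Lemma \ref{basic}(4) then gives the equation for $S$, if $\nabla^2\Ric$ is regarded as a coefficient. Next,
\[ \Box\Omega=[\Box\Rm,P]+2[\nabla_a\Rm,S_a]+[\Rm,\Box P].\]
If $\Omega=0$, then $\Rm$ is the sum of a vertical and a horizontal tensor, and so is the quadratic expression in Lemma \ref{basic}(3). Thus $[\Box\Rm,P]=A*\Omega$ in general, which proves \eqref{sys}.

For \eqref{Weq}, write $W=\Rm(Q\cdot,Q\cdot,Q\cdot,Q\cdot)$. By Lemma \ref{basic}(3), the horizontal part of $\Box\Rm$ is $W$ plus terms quadratic in $(W,\Omega)$. The horizontal terms in which derivatives fall on $Q$ have the forms $A*S*\nabla\Omega$, $A*S*S$ and $A*\Box P*\Omega$.
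\end{proof}

We now linearize. Call a tensor \emph{linear} if it is a finite sum of terms $A*\nabla^l\Xi$. By \eqref{sys}, the linear tensors are closed under $\nabla$ and $\nabla_X$, and $w=\Delta P-\Box P$ is linear. Write $T\approx0$ if $T$ is such a sum in which every coefficient $A$ vanishes on all cylinders. Let $\nabla^h$ be the horizontal part of $\nabla$.

On a cylinder the tensors $S$, $\Box P$, $\Rm(\cdot,e_\alpha)$ and $\nabla^hA$ vanish. So Lemma \ref{basic}(4) and \eqref{sys} show that $\Xi_l=(\nabla^h)^l\Xi$ satisfies
\begin{equation}\label{hor}
\Box\Xi_l\approx\tfrac l2\,\Xi_l+A*\Xi_l+A*\nabla\Xi_l ,
\end{equation}
where the two coefficients are those of \eqref{sys}. In particular they are bounded independently of $l$.

We will use \eqref{hor} to show that horizontal derivatives can be neglected. Accordingly, write $T\equiv0$ if $T\approx\sum A*\nabla^hT'$ with each $T'$ linear. Modulo $\equiv$, the operator $\nabla_X$ commutes with $\nabla$, $\Delta$ and $L$ on linear tensors. Divergences of $B$ and $\Gamma$ are taken in their first vertical index.

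\begin{lem}\label{lin}
The following relations hold.
\begin{enumerate}
\item[(1)] $\tr E\equiv0$, \ $B_{ii\alpha}=v_\alpha\equiv0$, \ and $\dv E\equiv-\frac12v$, where $v_i=\Gamma_{\alpha i\alpha}$.
\item[(2)] $\nabla_j\Gamma^+_{\beta i\alpha}\equiv\nabla_i\Gamma^+_{\beta j\alpha}$, \ and $w\equiv\dv B\equiv2\dv B^-$.
\item[(3)] $\nabla\rho\equiv\frac12\Gamma^+-\Delta\Gamma^+$, \ and $LB\equiv\nabla w+B^-$.
\item[(4)] $\nabla_X\Gamma^+\equiv-\nabla\rho$, \ $\nabla_X\Gamma^-\equiv-\Gamma^-$, \ and $\nabla_XB\equiv\nabla w-\frac12B^++\frac12B^-$.
\item[(5)] $\nabla_XE\equiv LE+\nabla v$, \ and $\nabla_X\rho\equiv\Delta\rho-\rho-\dv\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $\tr E=-|Z|^2$ and $\dv Z=-\frac12v$. By \eqref{ricci},
\begin{equation}\label{mixed}
R_{\beta\gamma i\alpha}\equiv0,\qquad R_{j\beta i\alpha}\equiv\nabla_j\Gamma_{\beta i\alpha},\qquad R_{jli\alpha}\equiv\nabla_jB_{li\alpha}-\nabla_lB_{ji\alpha}.
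\end{equation}
The symmetry $R_{j\beta i\alpha}=R_{i\alpha j\beta}$ gives the first relation in (2). The equation $\Ric_{l\alpha}=0$ gives $\nabla_jB_{lj\alpha}\equiv0$, and so $\dv B\equiv2\dv B^-$. By \eqref{RQ} and \eqref{mixed},
\begin{equation}\label{RQlin}
(\Rc Q)_{ij}\equiv-\nabla_iv_j,\qquad (\Rc Q)_{i\beta}\equiv0,\qquad (\Rc Q)_{\beta\gamma}\equiv\rho_{\beta\gamma}+\nabla_i\Gamma_{\beta i\gamma}.
\end{equation}
Now use $\frac12\Box P+\Box Z=\Rc Q-2\Rc Z$. Modulo $\approx$, the tensor $\Box P$ is off-diagonal, while $\Box Z$ and $\Rc Z$ are block diagonal. The off-diagonal block gives $\Box P\equiv0$, so that $w\equiv\Delta P\equiv\dv B$. The diagonal blocks give (5).

Let $D_{bi\alpha}=\nabla_\alpha\Ric_{ib}-\nabla_i\Ric_{\alpha b}$. Then
\[ D_{\beta i\alpha}\equiv\tfrac12\Gamma_{\alpha i\beta}-\nabla_i\rho_{\alpha\beta},\qquad D_{ji\alpha}\equiv-\tfrac12B_{ij\alpha}.\]
The Ricci identity gives
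\[ \nabla_XS_b=\nabla_bw-S_{\nabla_bX}+[\Rm(X,e_b),P],\qquad \nabla X=\tfrac12Q-Z .\]
By Lemma \ref{basic}(2), the commutator has components $D_{bi\alpha}$. This proves (4).

Finally, $\nabla_a\Omega_{ab}=[(\nabla_a\Rm)(e_a,e_b),P]+[\Rm(e_a,e_b),S_a]$. By Lemma \ref{basic}(2), its components give
\[ \Delta\Gamma_{\beta i\alpha}\equiv D_{\beta i\alpha},\qquad \Delta B_{ji\alpha}-\nabla_l\nabla_jB_{li\alpha}\equiv D_{ji\alpha}-R_{ljip}B_{lp\alpha}.\]
Since $\nabla_l\nabla_jB_{li\alpha}\equiv\nabla_jw_{i\alpha}+\frac12B_{ji\alpha}-R_{ljip}B_{lp\alpha}$, we obtain (3).
\end{proof}

We will use two ways of averaging the product of two linear tensors. In both, the resulting form $(\cdot,\cdot)$ is positive semidefinite, integration by parts is valid, and $T\equiv0$ implies $\|T\|=0$. The next lemma applies to both.

\begin{lem}\label{energy}
For such a form,
\begin{enumerate}
\item[(1)] $-(\nabla_X\Gamma^+,\Gamma^+)=(\nabla\rho,\Gamma^+)=\|\nabla\Gamma^+\|^2+\frac12\|\Gamma^+\|^2=\|\dv\Gamma^+\|^2\le\|\rho\|^2$;
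\item[(2)] $(\nabla_Xw,w)\le-\frac12\|w\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two equalities in (1) follow from Lemma \ref{lin}(4) and (3). The third is Bochner's formula for the closed vertical $1$-form $\Gamma^+$. The inequality follows from $\|\dv\Gamma^+\|^2=-(\rho,\dv\Gamma^+)$.

For (2), take the divergence of the equation for $\nabla_XB$. Since $\dv B^+\equiv\dv B^-$, we get $\nabla_Xw\equiv\Delta w$. Also $\dv w\equiv0$, because $B^-$ is skew. Hence $(\nabla_iw_{j\alpha},\nabla_jw_{i\alpha})=-\frac12\|w\|^2$, and so $\|\nabla w\|^2\ge\frac12\|w\|^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that, in the absence of resonance, convergence to cylinders along integral curves implies uniform convergence. We then determine the rate of convergence.

\begin{prop}\label{uniform}
Suppose that every integral curve of $X$ in $\{f>0\}$ contains a divergent sequence along which $M$ converges to a cylinder. Then either $\Theta\to0$ at infinity, or some limit at infinity is a cylinder over a resonant manifold.
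\end{prop}

\begin{proof}
Let $\varphi_s$ be the flow of $X$. For $t<0$ put $\tau=-t$ and $s=-\log\tau$. Then $g(t)=\tau\varphi_s^*g$ is a Ricci flow with $|\Rm|\le C/\tau$. By \cite[Theorem 17.2]{Ha},
\begin{equation}\label{dist}
d_t\le d_{t'}+C_0\sqrt\tau\qquad\text{for } t<t'<0 .
\end{equation}
Put $\Theta(x,t)=\Theta(\varphi_sx)$, and assume that $\Theta$ does not tend to $0$.

\emph{Step 1. Choice of points.} Fix $0<\delta<\frac12\limsup\Theta$ and an integer $\nu$. We claim that there is a point $(x,t_1)$ with $f(\varphi_{s_1}x)\ge\nu$ and $\Theta(x,t_1)\ge\delta$, such that
\begin{equation}\label{pick}
\Theta(x',t)\le2\delta\qquad\text{whenever}\quad \tau_1\le\tau\le e^\nu\tau_1,\quad d_t(x,x')\le\nu\sqrt\tau .
\end{equation}
The function $\Theta$ is uniformly continuous in $s$. Choose $\epsilon\in(0,1)$ so that, over an $s$-interval of length $\epsilon$, it changes by at most $\delta$ and distances in $\varphi_s^*g$ change by at most a factor $2$. Choose $\ell$ with $\ell(1-e^{-\epsilon/2})\ge C_0+2\nu$.

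The level set $\{f=1\}$ is compact, so it contains points $y_q\to y$ with $\Theta(y_q,t_q')>\delta$ for some times $t'_q\to0$. By hypothesis and the uniqueness of the Ricci flow \cite{ChenZhu}, there are times $t_0$ arbitrarily close to $0$ such that
\[ \Theta<\delta\quad\text{on}\quad\{e^{-\nu-1}\tau_0\le\tau\le\tau_0,\ d_t(y,\cdot)\le(\ell+1)\sqrt\tau\}.\]
Fix such a $t_0$, and then a large $q$. Let $(x,t_1)$ be an earliest point of the region $\{t\ge t_0,\ d_t(y_q,\cdot)\le\ell\sqrt\tau\}$ at which $\Theta\ge\delta$. Then $\tau_1\le e^{-\nu-1}\tau_0$.

Suppose $e^\epsilon\tau_1\le\tau\le\tau_0$ and $d_t(x,x')\le2\nu\sqrt\tau$. By \eqref{dist},
\[ d_t(y_q,x')\le\ell\sqrt{\tau_1}+(C_0+2\nu)\sqrt\tau\le\ell\sqrt\tau ,\]
so $\Theta(x',t)<\delta$. The choice of $\epsilon$ now gives \eqref{pick}. The point $\varphi_{s_1}x$ lies within distance $\ell$ of the level $\{f=1/\tau_1\}$, so $f(\varphi_{s_1}x)\ge\nu$ if $\tau_0$ is small. This proves the claim.

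\emph{Step 2. The linear limit.} Apply Step 1 with $\delta=\delta_\nu\to0$, and translate $s$ so that $s_1=0$. The metrics $\varphi_s^*g$ subconverge to a flow with $\Theta=0$. Its slice $s=0$ is a limit at infinity of $M$, and its universal cover is
\[ (N\times\R^m,\ g_N+e^sg_{\R^m}),\qquad s\le0 .\]
In orthonormal frames on the limit, $\nabla_X$ becomes $\partial_s$ and $\Box$ becomes $\Delta-\partial_s$. By \eqref{sys}, \eqref{pick} and parabolic estimates, $\Xi/\delta_\nu$ subconverges smoothly to a tensor with all derivatives bounded. We use the same letters for the limit and its components.

In the limit, \eqref{hor} is an equation. Thus $\Box|\Xi_l|^2\ge(l-C)|\Xi_l|^2$, and the maximum principle gives $\Xi_l=0$ for large $l$. So $\Xi$ is a bounded polynomial on $\R^m$, and is therefore independent of the Euclidean variable. The relations of Lemma \ref{lin} now hold exactly, and Lemma \ref{energy} holds for the $L^2(N)$ product at each time.

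A bounded function on $(-\infty,0]$ with $z\ge0$ and $z'\le-cz$, where $c>0$, must vanish. Applying this to squared $L^2$ norms gives in turn
\[ \Gamma^\pm=0,\qquad \rho=0,\qquad w=0,\qquad B^+=0 .\]
It follows that $E$ is transverse traceless with $\partial_sE=LE$. It also follows that each $2$-form $B^-_{\cdot\cdot\alpha}$ is coclosed and satisfies $\partial_sB^-=\frac12B^-$.

\emph{Step 3. $B^-=0$.} It suffices to consider $s=0$. Pull the metrics back to the compact simply connected set $N\times\overline{B_1(0)}$. The induced connection on the image of $Q$ has curvature $O(|W|+|\Omega|+|S|^2)=O(\delta_\nu)$. So its holonomy around each fixed loop is $1+O(\delta_\nu)$.

Take a horizontal vector at the base point converging to $e_\alpha$. Transport it to the centers of a fixed finite cover by small balls, extend it radially in each ball, and patch with a partition of unity. This gives a horizontal $1$-form $\vartheta_\nu$ with $\vartheta_\nu\to e_\alpha$ and $|\nabla\vartheta_\nu|=O(\delta_\nu)$. Differentiating $P\vartheta_\nu=0$ gives
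\[ d\vart_\nu(e_j,e_i)=-2B^-_{ji\beta}(\vartheta_\nu)_\beta \]
for the $\nu$-th metric. Hence the exact forms $\delta_\nu^{-1}d\vartheta_\nu|_{N\times0}$ converge uniformly to $-2B^-_{\cdot\cdot\alpha}$. This form is coclosed, so it is orthogonal to itself and vanishes.

\emph{Step 4. The quadratic terms.} We have shown that $S$ and $\Omega$ are $o(\delta_\nu)$ on compact sets. By \eqref{Weq}, the bounded functions $z=|W|^2/\delta_\nu^4$ satisfy $\Box z\ge2z-o(1)$ on compact sets. Their upper limit is a bounded ancient subsolution of $\partial_sz\le\Delta z-2z$, and so it is zero. Thus $W=o(\delta_\nu^2)$. Since $\Theta\ge\delta_\nu$ at the base point, the limit $E$ is nonzero.

By \eqref{RQ} and Lemma \ref{proj}(2), $\Box u=o(\delta_\nu^2)$. Since $u=|Z|^2$, the limit satisfies $(\Delta-\partial_s)|E|^2=0$. So $\int_N|E|^2$ is independent of $s$. Its second derivative is $4\int_N|LE|^2$. Hence $LE=0$, and $N$ is resonant.
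\end{proof}

For the next two propositions assume that $\Theta\to0$ at infinity, and fix $f_0$ so large that $\Theta<\frac1{10}$ on $\{f\ge f_0\}$. All integrals are over this set. Every limit at infinity is now a cylinder, so a tensor $A$ that vanishes on cylinders tends to $0$.

By Lemma \ref{basic}(1), the measure $d\mu=f^{-m/2}\,d\vol$ is invariant under the flow of $X$, and $X(\log f)=1$. Let $\psi$ be a function of $\log f$ with bounded first and second derivatives. Integrate $\frac12\Box|T|^2=|\nabla T|^2+\la T,\Box T\ra$ against cutoffs of $e^\psi d\mu$, for $T=\Xi,\nabla\Xi,\dots$. By \eqref{sys} and Lemma \ref{basic}(4), this gives
\begin{equation}\label{cacc}
\int_{f\ge2f_0}|\nabla^l\Xi|^2e^\psi d\mu\le C_l\int|\Xi|^2e^\psi d\mu ,
\end{equation}
where $C_l$ depends on $\psi$ only through the bounds on its derivatives. Define
\[ \theta=\sup\Big\{\theta' :\ \int f^{2\theta'}|\Xi|^2d\mu<\infty\Big\}.\]
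Since $\Xi$ is bounded, $\theta\ge0$.

\begin{prop}\label{finite}
If $\theta=\infty$, then $M$ is rigid.
\end{prop}

\begin{proof}
By \eqref{cacc} and the Sobolev inequality, $\Xi$ and its derivatives decay faster than every power of $f$. In this proof write $P_0$ for the spectral projection. Let $\mathcal T_s$ be parallel transport along $\varphi_s$, and put
\[ P=\lim_{s\to\infty}\mathcal T_s^{-1}(P_0\circ\varphi_s)=P_0+\int_0^\infty\mathcal T_s^{-1}\big((\nabla_XP_0)\circ\varphi_s\big)\,ds .\]
The tensors $\nabla X$ and $\Rm(X,\cdot)$ are bounded together with their derivatives. So each derivative of $\varphi_s$ and $\mathcal T_s$ grows at most exponentially in $s$, while $f\circ\varphi_s=e^sf$. It follows that $P$ is a smooth projection of rank $k$, and that $P-P_0$ and its derivatives decay faster than every power of $f$. Moreover $\nabla_XP=0$, and $PX=0$ because $\nabla_XX=\frac12X$. We now use the notation of Lemma \ref{proj} for this $P$.

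Fix $f_1>f_0$ and a cutoff $\chi(f)$ which vanishes near $f_0$ and equals $1$ for $f\ge f_1$. For large $q$ let $\phi=\chi f^q$, and let $\|\cdot\|$ be the norm of $L^2(\phi\,d\vol)$. Put
\[ J=\int\Big(q+\frac{q^2}f\Big)u\,\phi\,d\vol,\qquad \mathcal R=\frac Jq+\|S\|\big(\|S\|+\|\nabla Z\|+J^{1/2}\big).\]
Constants are independent of $q$. We write $\mathcal C$ for any quantity bounded by $Cq^2f_1^q$; this includes all terms containing derivatives of $\chi$. We have
\[ \Delta f^q+\dv(f^qX)=\Big(q+\frac m2+\frac{q(q-1+m/2)}f\Big)f^q ,\]
and therefore
\begin{equation}\label{J}
\tfrac12J-\mathcal C\le\int\phi\,\Box u\,d\vol\le2J+\mathcal C .
\end{equation}

Consider a term $Z*\nabla S$ whose coefficients are polynomials in $P$. Since $|\nabla f^q|=qf^{q-1/2}$, integration by parts bounds its integral against $\phi$ by $C\mathcal R+\mathcal C$. By \eqref{ricci} and \eqref{RQ}, $\la\Rc Q,Z\ra$ is such a term plus $O(|Z|^2)$. Also $\|Z\|^2\le J/q$, and Lemma \ref{proj}(4) gives $|\int\phi\dv Y\,d\vol|\le J/q+\mathcal C$. Hence Lemma \ref{proj}(2), (3) and \eqref{J} give
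\[ J\le C\mathcal R+\mathcal C .\]
Next, $\frac12\Box u=|\nabla Z|^2+\la Z,\Box Z\ra$ and $\Box Z=\Rc Q-2\Rc Z-\frac12\Delta P$. The same estimates give
\[ \|\nabla Z\|^2\le J+C\mathcal R+\mathcal C .\]
Finally, $\nabla_XS_b=-S_{\nabla_bX}+[\Rm(X,e_b),P]$, so $|\nabla_XS|\le C(|S|+|\nabla Z|)$ by Lemma \ref{basic}(2). Integrating $X|S|^2$ against $\phi$, we get $q\|S\|^2\le C\|S\|(\|S\|+\|\nabla Z\|)+\mathcal C$. Thus
\[ \|S\|^2\le Cq^{-2}\|\nabla Z\|^2+\mathcal C .\]

The last inequality gives $\mathcal R\le Cq^{-1}(J+\|\nabla Z\|^2)+q\,\mathcal C$. For large $q$ we can therefore absorb $\mathcal R$, and obtain
\[ J+\|\nabla Z\|^2+\|S\|^2\le Cq^3f_1^q .\]
Letting $q\to\infty$ shows that $Z$ and $S$ vanish on $\{f>f_1\}$. So $\nabla\Ric=0$ there, and $M$ is rigid.
\end{proof}

\begin{prop}\label{rate}
If $\theta<\infty$, then $\theta=\frac12$, and some limit at infinity is a cylinder over a resonant manifold.
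\end{prop}

\begin{proof}
\emph{Step 1. An average at infinity.} Choose functions $\psi_\nu$ of $\log f$, vanishing at $f=f_0$, with
\[ |\psi_\nu'-2\theta|\le1/\nu,\qquad |\psi_\nu''|\le1 .\]
We take $\psi_\nu'=2\theta+1/\nu$ on a long initial interval and $\psi'_\nu=2\theta-1/\nu$ near infinity. By the definition of $\theta$, we can arrange that
\[ \nu\le I_\nu:=\int|\Xi|^2e^{\psi_\nu}d\mu<\infty .\]
Call a function or vector field \emph{quadratic} if it is a finite sum of contractions of products of two linear tensors. For a quadratic function $z$ put
\[ [z]=\lim_\nu I_\nu^{-1}\int z\,e^{\psi_\nu}d\mu ,\]
the limit being taken along a fixed free ultrafilter. It is finite by \eqref{cacc}. Put $(T,T')=[\la T,T'\ra]$, so that $\|\Xi\|=1$.

Compact sets do not contribute to $[z]$. Hence $T\approx0$ implies $\|T\|=0$. The logarithmic gradient of the weight is $O(f^{-1/2})$, so $[\dv V]=0$ for every quadratic vector field $V$. Since $\mu$ is invariant under the flow of $X$, we also have $[Xz]=-2\theta[z]$. Thus integration by parts is valid and $\nabla_X+\theta$ is skew-symmetric. In particular,
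\begin{equation}\label{skew}
(\nabla_XT,T)=-\theta\|T\|^2 .
\end{equation}
It follows that $\|T\|=0$ implies $\|\nabla T\|=\|\nabla_XT\|=0$.

By \eqref{skew}, $(\Box\Xi_l,\Xi_l)=\theta\|\Xi_l\|^2-\|\nabla\Xi_l\|^2$. So \eqref{hor} gives $(\frac l2-\theta-C)\|\Xi_l\|^2\le0$, and $\|\Xi_l\|=0$ for large $l$. Integration by parts gives $\|\Xi_l\|^2\le C\|\Xi_{l-1}\|\,\|\Xi_{l+1}\|$ for $l\ge1$, so $\|\Xi_1\|=0$ by downward induction. Thus $T\equiv0$ implies $\|T\|=0$, and Lemma \ref{energy} applies. For the rest of the proof we identify linear tensors whose difference has norm zero.

\emph{Step 2. The quadratic identity.} We average Lemma \ref{proj}(2). On the left, $[\Box u]=2\theta\|Z\|^2$.

The vector field $Y$ is not quadratic. However, the weight is a function of $f$, so integrating $\dv Y$ by parts involves only $\la Y,X\ra=-u$. Hence $\dv Y$ has average zero, and Lemma \ref{proj}(3) gives
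\[ [\la Q,\Rc Q\ra]=\|Z\|^2-\|v\|^2+\|B^+\|^2-\|B^-\|^2+\|\Gamma^+\|^2-\|\Gamma^-\|^2 .\]
By \eqref{RQlin} and Lemma \ref{lin}(1),
\[ (\Rc Q,Z)=-\tfrac12\|v\|^2+\|\rho\|^2-(\nabla\rho,\Gamma^+).\]
Finally, $(S,\nabla\Ric)=\frac12\|S\|^2=\|B\|^2+\|\Gamma\|^2$. Combining these formulas, we obtain
\begin{equation}\label{key}
(2\theta-1)\|Z\|^2+2\big(\|\rho\|^2-(\nabla\rho,\Gamma^+)\big)+2\|B^-\|^2+2\|\Gamma^-\|^2=0 .
\end{equation}
The second term is nonnegative by Lemma \ref{energy}(1).

\emph{Step 3. $\theta=\frac12$.} Since $\Omega$ is a derivative of $S$ and $\|\Xi\|=1$, the tensors $Z$ and $S$ do not both vanish.

Suppose $\theta>\frac12$. By \eqref{key}, $Z$, $B^-$ and $\Gamma^-$ vanish. Then $\Gamma^+=0$ by Lemma \ref{energy}(1), and $w=0$ by Lemma \ref{lin}(2). So $\nabla_XB=-\frac12B$, and \eqref{skew} gives $B=0$. This is a contradiction.

Hence $\theta\le\frac12$. By \eqref{skew} and Lemma \ref{energy}(1),
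\[ (\tfrac12-\theta)\|\Gamma^+\|^2+\|\nabla\Gamma^+\|^2=0 .\]
So $\dv\Gamma^+=0$, and the same lemma gives $\Gamma^+=0$. Lemma \ref{lin} now gives $\nabla\rho=0$ and $\nabla_X\Gamma^-=-\Gamma^-$, so that $\Gamma^-=0$ by \eqref{skew}. It then gives $\nabla_X\rho=-\rho$, so that $\rho=0$.

Suppose $\theta<\frac12$. Then $w=0$ by Lemma \ref{energy}(2) and \eqref{skew}. Thus $\nabla_XB^\pm=\mp\frac12B^\pm$, and $B=0$ because $0\le\theta<\frac12$. Now \eqref{key} gives $Z=0$, again a contradiction. So $\theta=\frac12$.

\emph{Step 4. Resonance.} By \eqref{key}, $B^-=0$, and hence $w=0$. Lemma \ref{lin} shows that $E$ and each $B_{\cdot\cdot\alpha}$ are transverse traceless, that $LB=0$, and that
\[ (L+\tfrac12)E=(\nabla_X+\tfrac12)E .\]
The operator on the left is symmetric, the one on the right is skew-symmetric, and they commute. So the two sides are orthogonal, and both vanish. We have shown that
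\begin{equation}\label{res}
LE=-\tfrac12E,\qquad LB=0,\qquad \|E\|+\|B\|>0 .
\end{equation}

Suppose $\|E\|>0$. The function
\[ \mathcal D=|LE+\tfrac12E|^2+|\dv E|^2+|\tr E|^2+|\nabla^hE|^2 \]
has $[\mathcal D]=0$. Let $r_0=\pi\sqrt{2k}+3$. On balls of radius $r_0$, the weight $e^{\psi_\nu}f^{-m/2}$ varies by a bounded factor. So \eqref{cacc} and Fubini's theorem give, along a subsequence, numbers $\epsilon_\nu\to0$ and divergent points $p_\nu$ with
\[ \int_{B(p_\nu,r_0)}\Big(\sum_{l\le3}|\nabla^lE|^2+\epsilon_\nu^{-1}\mathcal D\Big)d\vol<C\int_{B(p_\nu,1)}|E|^2\,d\vol .\]
Normalize $E$ so that the last integral is $1$, and pass to a limit cylinder, with factor $N$. By Rellich's theorem we get a nonzero limit tensor with $\mathcal D=0$. By Myers' theorem, it lifts to all of $N\times B_1(0)$. The lift is vertical and independent of the Euclidean variable. So it is a nonzero transverse traceless tensor $h$ on $N$ with $Lh=-\frac12h$.

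If $\|B\|>0$, the same argument applies to $B$. One of the components $B_{\cdot\cdot\alpha}$ of the limit is then a nonzero transverse traceless tensor in the kernel of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be a counterexample of least dimension. Along each integral curve of $X$ in $\{f>0\}$, it subconverges to $\R\times M'$, where $M'$ is a shrinker with bounded curvature and $R\equiv k/2$. If $M''$ is a limit at infinity of $M'$, then a diagonal argument shows that $\R\times M''$ is a limit at infinity of $M$. So $M''$ is not a cylinder over a resonant manifold. By minimality, $M'$ is rigid, and $\R\times M'$ is a cylinder.

Proposition \ref{uniform} now gives $\Theta\to0$. Since $M$ is not rigid, Proposition \ref{finite} gives $\theta<\infty$. Proposition \ref{rate} then produces a resonant limit, which is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{decay} and \ref{focal}}

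\begin{proof}[Proof of Theorem \ref{decay}]
We first check that $\Theta\to0$. Along any divergent sequence, the flow $g(t)$ subconverges to a flow on $(-\infty,0)$ with
\[ \nabla\Ric=0,\qquad |\Rm|\le C/\tau,\qquad R=k/(2\tau).\]
Its universal cover is a product of Einstein manifolds. Each Einstein constant solves $\lambda'=2\lambda^2$ for all $t<0$, so it is either $0$ or $\frac1{2(\tau+c)}$ with $c\ge0$. The formula for $R$ forces $c=0$. The Ricci-flat factor is static, so letting $\tau\to\infty$ shows that it is flat. Thus every limit at infinity is a cylinder, and $\Theta\to0$.

Suppose that $M$ is not rigid. By Propositions \ref{finite} and \ref{rate}, $\theta=\frac12$ and \eqref{res} holds. By hypothesis $|\nabla\Ric|^2=O(f^{-1-\varepsilon})$, while $e^{\psi_\nu}\le Cf^{1+\varepsilon/2}$ for large $\nu$. So $\int|\nabla\Ric|^2e^{\psi_\nu}d\mu$ is bounded, and $\|\nabla\Ric\|=0$.

With the identifications of Proposition \ref{rate}, this gives $B=0$ and $\nabla E=0$. The Ricci identity then gives
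\[ 0=\nabla_l\nabla_jE_{li}-\nabla_j\nabla_lE_{li}=\tfrac12E_{ji}-(\Rc E)_{ji}.\]
Hence $LE=E$, which contradicts \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{focal}]
By Anderson \cite{A}, a compact Einstein $k$-manifold with $\Ric=\frac12g$ and volume close to $\vol S^k$ is smoothly close to $S^k$. It is then isometric to $S^k$, since the round metric is isolated among Einstein metrics \cite[Chapter 12]{B}. Choose $\varepsilon_k$ so that volume at least $(1-\varepsilon_k)\vol S^k$ forces this conclusion.

If $M$ is rigid, then $F$ is Einstein and $M$ is a flat vector bundle over $F$. Both assertions follow from Bishop's inequality and the choice of $\varepsilon_k$.

Suppose $M$ is not rigid. By Theorem \ref{main}, it has a limit which is a cylinder over a resonant $N$. Since $S^k$ is not resonant, $\vol N<(1-\varepsilon_k)\vol S^k$. It therefore suffices to prove that $\vol F\le\vol N$.

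By Lemma \ref{basic}(1), $a^{m/2}\int_Me^{-af}d\vol$ is independent of $a>0$. Along $F$, the Hessian of $f$ is half the projection onto the normal bundle. Letting $a\to\infty$ gives
\[ \int_Me^{-f}d\vol=(4\pi)^{m/2}\vol F .\]
The logarithmic Sobolev inequality of Carrillo and Ni \cite{CN} thus takes the following form. For every compactly supported $\eta$ with $\int\eta^2=1$,
\begin{equation}\label{lsi}
\int\big(4|\nabla\eta|^2+R\eta^2-\eta^2\log\eta^2\big)d\vol-n-\frac n2\log4\pi\ \ge\ \log\frac{\vol F}{(4\pi e)^{k/2}} .
\end{equation}
This inequality passes to the limit cylinder. It also holds on the universal cover $N\times\R^m$, because summing $\eta^2$ over the deck group does not increase the left side. Now let $\eta^2$ approximate $(4\pi)^{-m/2}(\vol N)^{-1}e^{-|y|^2/4}$, where $y\in\R^m$. The left side of \eqref{lsi} tends to $\log\big((4\pi e)^{-k/2}\vol N\big)$. Hence $\vol F\le\vol N$.
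\end{proof}

\end{document}
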